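# A short proof of the Kazhdan–Ziegler theorems on high rank varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Ziegler proved that a weakly polynomial function on a variety of high rank extends to a polynomial of the same degree. We give a short proof that uses only classical results. It yields a rank threshold independent of the degree of the function, and it works over smaller fields. The argument also proves their universality theorem and strengthens their Nullstellensatz. The polynomial bias–rank inequality, which the original proof quotes, is proved here in about a page.

## 1. Introduction

Throughout, $k$ is a finite or algebraically closed field, $V$ is a finite-dimensional $k$-vector space, and $d\ge2$. We fix polynomials $P=(P_1,\dots,P_c)$ on $V$ of degrees $1\le d_i\le d$ and put
$$X=\{v\in V:P(v)=0\}.$$
Polynomials are formal. We use freely that a polynomial of degree $<|k|$ in each variable is determined by its values.

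A function $f:X\to k$ is *weakly polynomial of degree $\le a$* if its restriction to every affine subspace contained in $X$ is a polynomial of degree $\le a$.

The *rank* of a polynomial of degree $e$ is the least $r$ for which it can be written as $\sum_{j=1}^rG_jH_j$ with $\deg G_j,\deg H_j<e$. The zero polynomial has rank $0$, and a nonzero linear form has infinite rank. Let $\tilde P_i(h_1,\dots,h_{d_i})=\Delta_{h_1}\cdots\Delta_{h_{d_i}}P_i$ be the multilinear form of $P_i$, where $\Delta_hG(x)=G(x+h)-G(x)$. Define
$$\operatorname{rk}P=\min_e\ \min_{\gamma\ne0}\ \operatorname{rank}\sum_{i:\,d_i=e}\gamma_i\tilde P_i .$$
This number depends only on the top-degree parts of the $P_i$. It is the nc-rank of [KZ], once $P$ is replaced, as it is there, by a basis of its span adapted to the degree filtration.

We write $\operatorname{poly}(x)$ for a suitable integer that depends only on $x$ and $d$ and is at most $(2x)^{d^C}$. Here $C$ is an absolute constant, which may vary between occurrences. Such bounds are closed under sums, products and composition, and they are effective in the sense of [KZ].

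### Results

**Theorem 1 (extension).** *Suppose $\operatorname{rk}P\ge\operatorname{poly}(c)$. If $|k|>2a$, then every weakly polynomial function of degree $\le a$ on $X$ is the restriction of a polynomial of degree $\le a$ on $V$.*

Let $\mathcal P_m=\bigoplus_ik[x_1,\dots,x_m]_{\le d_i}$. Its dimension is at most $c(m+1)^d$. Let $\mathrm{Aff}_m$ be the space of affine maps $k^m\to V$, and define $\kappa:\mathrm{Aff}_m\to\mathcal P_m$ by $\kappa(\varphi)=P\circ\varphi$.

**Theorem 2 (universality).** *Let $m\ge0$ and $t\ge1$, and suppose $\operatorname{rk}P\ge\operatorname{poly}(c+m+t)$.*

1. *If $k=\mathbb F_q$, then every fibre of $\kappa$ has size $|\mathrm{Aff}_m|/|\mathcal P_m|$, up to relative error at most $q^{-t}$.*
2. *The map $\kappa$ is surjective.*
3. *As a morphism of varieties, $\kappa$ is flat and all its fibres have the same dimension. Moreover, $P_1,\dots,P_c$ is a regular sequence.*

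**Theorem 3 (Nullstellensatz).** *Suppose $\operatorname{rk}P\ge\operatorname{poly}(c)$. Every polynomial of degree at most $|k|-2$ that vanishes on $X$ lies in the ideal $(P_1,\dots,P_c)$.*

### Previous work

Kazhdan and Ziegler proved Theorem 1 for $|k|>ad$, with a rank threshold that also depends on $a$ [KZ, Theorems 2.17 and 4.6]. Theorem 2 is theirs [KZ, Theorems 1.4, 2.9 and 2.13]. They proved Theorem 3 over $\mathbb F_q$ in degrees below $q/(d_1\cdots d_c)$ [KZ, Theorem 2.18].

Their proof of the extension theorem uses universality and four further ingredients:

- an analysis of one explicit variety by torus characters and a stratification;
- a Gowers norm argument showing that most planes in a hyperplane section of $X$ extend out of that section;
- a testing theorem on varieties from [KZ2], with a separate version for algebraically closed fields;
- an induction on $a$ and along a flag of subspaces.

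The later account [KZ3] follows the same plan, and I know of no other proof. A different, qualitative proof of Theorem 2(2) over algebraically closed fields of characteristic zero follows from [BDDE].

The effective bounds in [KZ] rest on Milićević's polynomial bias–rank inequality [Mi]; see also Janzer [J]. That inequality was improved to a quasi-linear bound by Moshkovitz and Zhu [MZ1], and recently to a linear bound by Chen and Ye [CY2].

### What is new

The proof below uses none of the four ingredients. It has three steps.

1. On the graph of a multilinear map, a weakly polynomial function is polynomial in each block of variables, so it is a polynomial.
2. Any section of $X$ by a low-dimensional subspace can be moved, along lines in $X$, into the image of such a graph. Hence $f$ extends on every such section.
3. Division with remainder by $P$ makes these local extensions canonical, so they fit together.

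This gives the improvements in Theorems 1 and 3 at no extra cost. Section 2 adds a short proof of a polynomial bias–rank inequality. Its bound is weaker than those of [MZ1, CY2], but it suffices here and makes the paper self-contained.

### Classical facts used

**(W) Warning's second theorem [W].** If polynomials on $\mathbb F_q^n$ whose degrees sum to $\delta$ have a common zero, then they have at least $q^{n-\delta}$ common zeros.

**(G) Uniqueness of remainders.** Call a polynomial in $w_1,\dots,w_c$, and possibly other variables, *reduced* if it has degree $<d_i$ in $w_i$ for each $i$. Suppose $p_i\in k[w]$ equals $w_i^{d_i}$ plus terms of lower total degree. Then $(p_1,\dots,p_c)$ contains no nonzero reduced polynomial. Indeed, the $p_i$ have pairwise coprime leading monomials, so they form a Gröbner basis [CLO, Chapter 2].

**(L) The Lefschetz principle [Mar].** A first-order sentence that holds in every $\overline{\mathbb F}_p$ holds in every algebraically closed field.

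As in [KZ], we use (L) as follows. Suppose that, for fixed dimensions and degrees, a statement asserts that a system of polynomial equations is solvable whenever $\operatorname{rk}P\ge r$. Then it suffices to prove it for finite fields. Indeed, data over $\overline{\mathbb F}_p$ lie in a finite subfield, over which the rank is at least as large, and the statement is first-order.

We also use basic dimension theory. The Lang–Weil estimate and the fibre-dimension criterion for flatness are needed only for Theorem 2(3).

## 2. Bias and rank

Let $k=\mathbb F_q$, and let $\chi$ be a nontrivial additive character. The *bias* of a multilinear form $T:V_1\times\dots\times V_e\to k$ is
$$\operatorname{bias}T=\mathbb E_x\,\chi(T(x))=\Pr\big[T(x_1,\dots,x_{e-1},\cdot)=0\big].$$
The second expression shows that composing the last argument with a linear map cannot decrease the bias. By symmetry, the same holds for each argument. So *pullbacks of $T$ have bias at least $\operatorname{bias}T$.*

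**Proposition 4.** *If $e\le d$ and $\operatorname{bias}T\ge q^{-s}$ for an integer $s\ge1$, then $\operatorname{rank}T\le\operatorname{poly}(s)$.*

The first step of the proof uses an idea from [CY1, MZ2], and the second uses the monomial count of [Dv]. The third is the derivative trick of [BDE], which was used quantitatively in [BDLZ].

*Proof.* If $e=1$ then $T=0$, so let $e\ge2$. Put
$$N=s^2(2e)^{4e+2},\qquad M=N^e,\qquad j=\lceil\log_2(eM)\rceil .$$
Then $j\le2e\log_2N\le4e^2N^{1/(2e)}$, and so $sej^{e-1}+1\le sej^e\le N$.

*Step 1: enlarge the field.* Let $k'/k$ be a finite extension. Suppose that $\operatorname{Tr}_{k'/k}(\alpha_1\cdots\alpha_e)$ is a sum of $n$ products $\ell_1(\alpha_1)\cdots\ell_e(\alpha_e)$ of $k$-linear forms. Then $\operatorname{Tr}\circ T_{k'}$ is a pullback of the direct sum of $n$ copies of $T$. Hence $\operatorname{bias}T_{k'}\ge(\operatorname{bias}T)^n$.

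Apply this twice, to $k\subset k'\subset K$ with $[k':k]=j$ and $[K:k']=M$. For $k'/k$, expansion in a basis gives $n=j^e$.

For $K/k'$ we can take $n=eM$. To see this, write the $\alpha_\nu$ as polynomials of degree $<M$ in a generator of $K$. The trace is a linear functional of the product of these polynomials. That product has degree $<eM\le|k'|$, so the functional is a linear combination of evaluations at $eM$ points of $k'$. Therefore
$$\operatorname{bias}T_K\ge q^{-seMj^e}=|K|^{-sej^{e-1}}\ge|K|^{1-N}.$$
Note also that $|K|\ge(eM)^M>e\cdot M!$.

*Step 2: find an equation.* Let $\mathcal S\subset K^M$ be the set of all arrays
$$B=\big(T_K(b_{1,i_1},\dots,b_{e,i_e})\big)_{1\le i_1,\dots,i_e\le N},\qquad b_{\nu,i}\in V_\nu\otimes K.$$
Viewed as a multilinear form on $(K^N)^e$, each such array is a pullback of $T_K$. So it has bias at least $|K|^{1-N}$.

The mean bias of all arrays in $K^M$ is $\Pr[x_1\otimes\dots\otimes x_e=0]\le e|K|^{-N}$. By Markov's inequality,
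$$|\mathcal S|\le e|K|^{M-1}<\frac{|K|^M}{M!}\le\binom{|K|-1+M}{M}.$$
The last number counts the monomials of degree $<|K|$ in $M$ variables. So some nonzero polynomial $H$ of degree $<|K|$ vanishes on $\mathcal S$. Choose $H$ of least degree.

*Step 3: differentiate.* The polynomial $H$ is not constant, and by minimality it is not a $p$-th power, where $p=\operatorname{char}K$. So some partial derivative $\partial H/\partial B_J$ is nonzero. By minimality again, it takes a value $\gamma\ne0$ at some $B\in\mathcal S$.

Let $B$ be given by vectors $b_{\nu,i}$. For each $\nu$, replace $b_{\nu,J_\nu}$ by $b_{\nu,J_\nu}+x_\nu$, and call the resulting array $B(x)$. The polynomial $H(B(x))$ vanishes at all $K$-points and has degree $<|K|$ in each coordinate. Hence it is zero.

Consider the forms obtained from $T(x_1,\dots,x_e)$ by replacing some, but not all, of the $x_\nu$ by vectors $b_{\nu,i}$. There are at most $(N+1)^e$ of them, with degrees between $1$ and $e-1$. Let $I$ be the ideal they generate. Modulo $I$, the array $B(x)$ is $B$ with $T(x)$ added to the entry $J$. Thus
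$$0=H(B(x))\equiv\gamma T+\gamma_2T^2+\gamma_3T^3+\cdots\pmod I$$
for some scalars $\gamma_2,\gamma_3,\dots$. Since $I$ is homogeneous, $T\in I$. So $T$ has rank at most $(N+1)^e$ over $K$.

Finally, in such a decomposition of $T$, expand the first factor of each product in a basis of $K/k$. Then apply a $k$-linear projection $K\to k$ to all coefficients. This gives $\operatorname{rank}T\le jM(N+1)^e\le\operatorname{poly}(s)$. ∎

## 3. Universality and a moving lemma

For $m\le N$, regard $k^m$ as the span of the first $m$ coordinate vectors of $k^N$, and regard $\mathcal P_m$ as a subspace of $\mathcal P_N$. Write $\Phi\supset\psi$ if $\Phi\in\mathrm{Aff}_N$ extends $\psi\in\mathrm{Aff}_m$.

Part (a) of the next lemma is the Cauchy–Schwarz argument of [KZ]. The same computation gives the relative version (b).

**Lemma 5.** *Let $k=\mathbb F_q$ and $\operatorname{rk}P\ge\operatorname{poly}(s)$. Let $\lambda\ne0$ be a linear functional on $\mathcal P_N$.*

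*(a) We have $\big|\mathbb E_\Phi\,\chi(\lambda(P\circ\Phi))\big|\le q^{-s}$.*

*(b) If $\lambda$ vanishes on $\mathcal P_m$, then $\mathbb E_\psi\big|\mathbb E_{\Phi\supset\psi}\,\chi(\lambda(P\circ\Phi))\big|\le q^{-s}$.*

*Proof.* Write $\Phi(x)=\sum_{j=0}^Nx_jv_j$ with $x_0=1$, and write $\lambda=(\lambda_1,\dots,\lambda_c)$. In both cases the quantity to be bounded is $|\mathbb E_v\,g(v)|$, where
$$g(v)=b(v)\,\chi(\lambda(P\circ\Phi)),\qquad|b|=1.$$
In (a) we take $b=1$. In (b), the function $b$ depends only on $v_0,\dots,v_m$.

Let $e=\max\{d_i:\lambda_i\ne0\}$. Choose a monomial $\mu=x_{j_1}\cdots x_{j_e}$ such that the numbers $\gamma_i=\lambda_i(\mu)$, for $d_i=e$, are not all zero. In case (b), $\mu$ involves a variable beyond $x_m$, so we may assume $j_1>m$.

For any subgroup $A$ of $V^{N+1}$, the Cauchy–Schwarz inequality gives
$$|\mathbb E_v\,g(v)|^2\le\mathbb E_{h\in A}\,\mathbb E_v\,g(v+h)\overline{g(v)}.$$
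Apply this $e$ times, shifting $v_{j_\nu}$ by $h_\nu\in V$ at step $\nu$. The first step removes $b$. Step $\nu$ shifts $\Phi(x)$ by $x_{j_\nu}h_\nu$. So the $e$-fold difference of $P_i\circ\Phi$ is $\mu\,\tilde P_i(h_1,\dots,h_e)$ if $d_i=e$, and is zero if $d_i<e$. By Proposition 4,
$$|\mathbb E_v\,g(v)|^{2^e}\le\operatorname{bias}\sum_{d_i=e}\gamma_i\tilde P_i\le q^{-2^ds}.\qquad∎$$

*Proof of Theorem 2(1) and (2).* Let $k=\mathbb F_q$, $D=\dim\mathcal P_m$ and $R\in\mathcal P_m$. Then
$$q^D\Pr[P\circ\varphi=R]=1+\sum_{\lambda\ne0}\chi(-\lambda(R))\,\mathbb E_\varphi\,\chi(\lambda(P\circ\varphi)).$$
Lemma 5(a), with $s=D+t$, gives (1). This implies (2) for finite fields, and hence for algebraically closed fields by (L). ∎

A prescribed affine map need not extend to a solution of $P\circ\Phi=R$. The next lemma shows that it does after being moved along a line on which $\kappa$ is constant.

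**Lemma 6 (moving lemma).** *Suppose $\operatorname{rk}P\ge\operatorname{poly}(c+N)$. Let $U\subset k^N$ be an affine subspace, let $\varphi:U\to V$ be affine, and let $R\in\mathcal P_N$ satisfy $R|_U=P\circ\varphi$. For any $t_0,\dots,t_a\in k^\times$ there are affine maps $\eta:U\to V$ and $\Phi_0,\dots,\Phi_a:k^N\to V$ such that*
$$P\circ(\varphi+t\eta)=P\circ\varphi\ \text{ identically in }t,\qquad\Phi_j|_U=\varphi+t_j\eta,\qquad P\circ\Phi_j=R.$$

*Proof.* By (L) we may assume $k=\mathbb F_q$. After an affine change of coordinates, $U=k^m$. Put $D=\dim\mathcal P_N$ and $s=(d^2+1)D+1$.

Call $\psi\in\mathrm{Aff}_m$ *bad* if $P\circ\psi=R|_U$ but no $\Phi\supset\psi$ satisfies $P\circ\Phi=R$. Suppose $\psi$ is bad and $\Phi\supset\psi$. Then $P\circ\Phi-R$ is nonzero and restricts to zero on $k^m$, so it does not lie in $\mathcal P_m$. Hence
$$\sum_{\lambda\perp\mathcal P_m}\chi(\lambda(P\circ\Phi-R))=0.$$
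Averaging over $\Phi\supset\psi$ and separating the term $\lambda=0$ gives
$$\sum_{0\ne\lambda\perp\mathcal P_m}\big|\mathbb E_{\Phi\supset\psi}\,\chi(\lambda(P\circ\Phi))\big|\ge1.$$
By Lemma 5(b), the proportion of bad maps is at most $q^{D-s}$.

Now choose $\eta\in\mathrm{Aff}_m$ uniformly at random. For each $t\ne0$, the map $\varphi+t\eta$ is uniform. So the probability that one of these maps is bad is less than $q^{D+1-s}=q^{-d^2D}$.

On the other hand, the identity $P\circ(\varphi+t\eta)=P\circ\varphi$ amounts to at most $dD$ equations of degree $\le d$ in $\eta$, and $\eta=0$ solves them. By (W), the identity holds with probability at least $q^{-d^2D}$.

Thus some $\eta$ satisfies the identity and makes no $\varphi+t_j\eta$ bad. The maps $\Phi_j$ then exist by the definition of bad. ∎

## 4. Extension on low-dimensional sections

**Lemma 7.** *There is $\rho(m)=\operatorname{poly}(c+m)$ with the following property. Suppose $\operatorname{rk}P\ge\rho(m)$ and $|k|\ge a+2$, and let $\varphi:k^m\to V$ be any affine map.*

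*(a) If $f$ is weakly polynomial of degree $\le a$ on $X$, then $f\circ\varphi$ agrees on $\varphi^{-1}(X)$ with a polynomial of degree $\le a$.*

*(b) If a polynomial $F$ of degree $\le a$ vanishes on $X$, then $F\circ\varphi$ lies in the ideal $(P\circ\varphi)$.*

*Proof.* Let $z=(z_1,\dots,z_d)$ consist of $d$ blocks of $m+1$ variables. For $u\in k^m$, let $\iota(u)$ be the point with every block equal to $(1,u)$.

Write each monomial of $P_i\circ\varphi$ as $u_{j_1}\cdots u_{j_{d_i}}$, where $u_0=1$, and replace it by $z_{1,j_1}\cdots z_{d_i,j_{d_i}}$. This gives a form $T_i$ that is multilinear in $z_1,\dots,z_{d_i}$. The tuple $T=(T_1,\dots,T_c)$ satisfies $T\circ\iota=P\circ\varphi$.

Apply Lemma 6, with distinct $t_0,\dots,t_a\in k^\times$, to
$$R(z,y)=T(z)-y\quad(y\in k^c),\qquad U=\{(\iota(u),0):u\in k^m\}\cong k^m.$$
Here $N=d(m+1)+c$. Put $\varphi_j=\varphi+t_j\eta$. Choose constants $\beta_j$ such that $p(0)=\sum_j\beta_jp(t_j)$ for every polynomial $p$ of degree $\le a$.

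If $\varphi(u)\in X$, then $\varphi(u)+t\eta(u)\in X$ for all $t$. Therefore
$$f\circ\varphi=\sum_j\beta_j\,f\circ\varphi_j\ \text{ on }\varphi^{-1}(X),\qquad F\circ\varphi=\sum_j\beta_j\,F\circ\varphi_j.$$
Since $P\circ\varphi_j=P\circ\varphi$, it suffices to prove the lemma for each $\varphi_j$. So we may assume that there is an affine map $\Phi$ with
$$\Phi(\iota(u),0)=\varphi(u),\qquad P(\Phi(z,y))=T(z)-y.$$
*The map $z\mapsto\Phi(z,T(z))$ then takes values in $X$ and is affine in each block.*

(a) The function $g(z)=f(\Phi(z,T(z)))$ is a polynomial of degree $\le a$ in each block when the other blocks are fixed. The coefficients of such a polynomial are fixed linear combinations of its values. Expanding in one block after another, we obtain
$$g=\sum_{\alpha\in\{0,\dots,a\}^d}g_\alpha,$$
where $g_\alpha$ is a polynomial that is homogeneous of degree $\alpha_\nu$ in $z_\nu$ for each $\nu$.

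Suppose $T(z)=0$. By multilinearity, $T(s_1z_1,\dots,s_dz_d)=0$ for all $s\in k^d$. Hence
$$\sum_\alpha s^\alpha g_\alpha(z)=f\big(\Phi(s_1z_1,\dots,s_dz_d,0)\big).$$
The argument of $f$ is affine in $s$ and stays in $X$, so the right side has total degree $\le a$ in $s$. Thus $g_\alpha(z)=0$ whenever $|\alpha|>a$. Taking $z=\iota(u)$, we conclude that
$$f(\varphi(u))=\sum_{|\alpha|\le a}g_\alpha(\iota(u))\qquad\text{for all }u\in\varphi^{-1}(X).$$

(b) The polynomial $F(\Phi(z,T(z)))$ vanishes at every point and has degree $\le a<|k|$ in each variable. So it is zero. Substitute $z=\iota(u)$ and reduce modulo $(T\circ\iota)=(P\circ\varphi)$. This gives $F\circ\varphi\equiv0$. ∎

## 5. Proof of the extension theorem

We need two well-known facts, and include their proofs. The first supplies a high rank family in few variables; such sums of monomials also appear in [KZ]. For the second, compare [RS].

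**Lemma 8.** *Over any field, the family*
$$Q_i(w,y)=w_i^{d_i}+\sum_{j=1}^ny_{i,j,1}\cdots y_{i,j,d_i}\qquad(1\le i\le c)$$
*satisfies $\operatorname{rk}Q\ge n/(2d)$.*

*Proof.* Consider a combination $\sum_{d_i=e}\gamma_i\tilde Q_i$, and fix $i$ with $\gamma_i\ne0$. The case $e=1$ is clear, so let $e\ge2$. Restrict the $\nu$-th argument to the coordinates $y_{i,1,\nu},\dots,y_{i,n,\nu}$. This does not increase the rank, and it gives $\gamma_iS$, where $S=\sum_{j=1}^nh_{1j}\cdots h_{ej}$.

Suppose $S$ has rank $r$. Taking homogeneous components writes $S$ as a sum of at most $dr$ products of two forms of positive degree. Over the algebraic closure, the common zeros of these forms have codimension at most $2dr$, and all first derivatives of $S$ vanish there. But the derivatives $\partial S/\partial h_{1j}$ are $n$ monomials in disjoint sets of variables, so their common zeros have codimension $n$. Hence $n\le2dr$. ∎

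**Lemma 9.** *Let $|k|>2a$. If $F:k^n\to k$ is a polynomial of degree $\le a$ on every affine line, then $F$ is a polynomial of degree $\le a$.*

*Proof.* Lagrange interpolation in the first coordinate gives $F(t,x)=\sum_{j=0}^a\ell_j(t)F(t_j,x)$ with $\deg\ell_j\le a$. By induction on $n$, this is a polynomial of degree $b\le2a<|k|$. If $F\ne0$, its top-degree part is nonzero at some point $h$. Then $t\mapsto F(th)$ has degree $b$, so $b\le a$. ∎

*Proof of Theorem 1.* Note that $|k|>2a$ implies $|k|\ge a+2$. Take $Q$ as in Lemma 8 with $n=2d\rho(c)$. It has $m\le\operatorname{poly}(c)$ variables. We require $\operatorname{rk}P$ to be at least $\rho(m+1)$ and large enough for Theorem 2(2) in $m$ variables. Both bounds are $\operatorname{poly}(c)$.

By Theorem 2(2), $Q=P\circ\varphi$ for some affine map $\varphi$. Let $L$ be the linear part of $\varphi$. For every $v\in V$, the family
$$P^v(w,y)=P(v+L(w,y))$$
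has top-degree part $Q$. Hence $\operatorname{rk}P^v\ge\rho(c)$.

Let $f$ be weakly polynomial of degree $\le a$ on $X$. A *representative at $v$* is a reduced polynomial $G(w,y)$ of degree $\le a$ such that
$$G(w,y)=f(v+L(w,y))\qquad\text{whenever }v+L(w,y)\in X.$$

*Representatives exist, and can be chosen polynomially along any line.* Fix $v,h\in V$ and put $\psi(t,w,y)=v+th+L(w,y)$. By Lemma 7(a), some polynomial $G(t,w,y)$ of degree $\le a$ agrees with $f\circ\psi$ on $\psi^{-1}(X)$.

In the monomials of $G$, repeatedly replace a factor $w_i^{d_i}$ by $w_i^{d_i}-P_i\circ\psi$. The latter has total degree $\le d_i$, and has degree $<d_i$ in the variables $w$ jointly. So the process terminates and does not raise the total degree. It also preserves the values on $\psi^{-1}(X)$. We may therefore assume that $G$ is reduced. Then $G(t,\cdot,\cdot)$ is a representative at $v+th$ for every $t\in k$.

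*All representatives at $v$ have the same constant term.* The difference $H$ of two representatives vanishes on the zero set of $P^v$. Apply Lemma 7(b) to the family $P^v$ and the map $w\mapsto(w,0)$. It shows that $H(w,0)$ lies in the ideal generated by the polynomials
$$P_i^v(w,0)=w_i^{d_i}+\text{terms of lower degree}.$$
Since $H(w,0)$ is reduced, it is zero by (G).

Define $F(v)$ to be the constant term of any representative at $v$. Then $F=f$ on $X$. On any line we have $F(v+th)=G(t,0,0)$, with $G$ as above, and this has degree $\le a$ in $t$. By Lemma 9, $F$ is a polynomial of degree $\le a$. ∎

## 6. The remaining statements

*Proof of Theorem 3.* By Theorem 2(2), the family $(w_i^{d_i})_i$ equals $P\circ\varphi$ for some affine map $\varphi:k^c\to V$. Let $L$ be its linear part. The top-degree part of $P_i$ takes the value $w_i^{d_i}$ at $Lw$, so $L$ is injective. Choose coordinates $(w,y)$ on $V$ in which $Lw=(w,0)$.

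Let $F$ have degree $a\le|k|-2$ and vanish on $X$. As in Section 5, $F$ is congruent modulo $(P)$ to a reduced polynomial $H$ of degree $\le a$. For every value $y_0$ of $y$, Lemma 7(b) gives $H(w,y_0)\in(P(w,y_0))$. By (G), $H(w,y_0)=0$. Since $a<|k|$, it follows that $H=0$. ∎

*Proof of Theorem 2(3).* The assertions can be checked over $\bar k$. By part (2), for any prescribed $n=\operatorname{poly}(c+m)$ we may assume that $P$ pulls back to the family $Q$ of Lemma 8. Then $P$ has rank at least $n/(2d)$ over $\bar k$ as well. So we may assume that $k$ is algebraically closed.

Put $\delta=\dim\mathrm{Aff}_m-\dim\mathcal P_m$. First let $k=\overline{\mathbb F}_p$ and $R\in\mathcal P_m$. By part (1), the fibre $\kappa^{-1}(R)$ has between $\frac12q^\delta$ and $\frac32q^\delta$ points over every field $\mathbb F_q$ containing the coefficients of $P$ and $R$. By the Lang–Weil estimate [LW], a nonempty variety of dimension $\delta'$ has $\Theta(q^{\delta'})$ points over the large fields $\mathbb F_q$ over which its geometric components are defined. So the fibre has dimension $\delta$. Fibre dimension is a first-order condition, so (L) gives the same conclusion for every algebraically closed $k$.

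A morphism of affine spaces is flat if all its fibres have dimension equal to the difference of the two dimensions [Mat, Theorem 23.1]. Thus $\kappa$ is flat. For $m=0$, this says that $P:V\to\mathbb A^c$ is flat and surjective. It therefore pulls the coordinates of $\mathbb A^c$ back to a regular sequence. ∎

## References

[BDDE] A. Bik, A. Danelon, J. Draisma, R. H. Eggermont, *Universality of high-strength tensors*, arXiv:2105.00016.

[BDE] A. Bik, J. Draisma, R. H. Eggermont, *Polynomials and tensors of bounded strength*, arXiv:1805.01816.

[BDLZ] A. Bik, J. Draisma, A. Lampert, T. Ziegler, *Strength and partition rank under limits and field extensions*, arXiv:2502.10007.

[CY1] Q. Chen, K. Ye, *Stability of ranks under field extensions*, arXiv:2409.04034.

[CY2] Q. Chen, K. Ye, *Partition rank and analytic rank over finite field*, arXiv:2611.30721.

[CLO] D. Cox, J. Little, D. O'Shea, *Ideals, Varieties, and Algorithms*, Springer.

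[Dv] Z. Dvir, *On the size of Kakeya sets in finite fields*, J. Amer. Math. Soc. 22 (2009), 1093–1097.

[J] O. Janzer, *Polynomial bound for the partition rank vs the analytic rank of tensors*, Discrete Analysis (2020).

[KZ] D. Kazhdan, T. Ziegler, *Properties of high rank subvarieties of affine spaces*, Geom. Funct. Anal. 30 (2020), 1063–1096; arXiv:1902.00767.

[KZ2] D. Kazhdan, T. Ziegler, *Polynomial functions as splines*, Selecta Math. 25 (2019), article 31.

[KZ3] D. Kazhdan, T. Ziegler, *Applications of algebraic combinatorics to algebraic geometry*, arXiv:2005.12542.

[LW] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.

[Mar] D. Marker, *Model Theory: An Introduction*, Springer, 2002.

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mi] L. Milićević, *Polynomial bound for partition rank in terms of analytic rank*, Geom. Funct. Anal. 29 (2019); arXiv:1902.09830.

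[MZ1] G. Moshkovitz, D. G. Zhu, *Quasi-linear relation between partition and analytic rank*, arXiv:2211.05780.

[MZ2] G. Moshkovitz, D. G. Zhu, *Uniform stability of ranks*, arXiv:2411.03412.

[RS] R. Rubinfeld, M. Sudan, *Robust characterizations of polynomials with applications to program testing*, SIAM J. Comput. 25 (1996), 252–271.

[W] E. Warning, *Bemerkung zur vorstehenden Arbeit von Herrn Chevalley*, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76–83.
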